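# The power word problem in free groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohrey and Weiß proved that the power word problem for a finitely generated free group is $\mathsf{AC}^0$-Turing-reducible to the word problem for $F_2$. We give a short, self-contained proof. After a simple normalization of the words $p_i$, whether $p_1^{x_1}\cdots p_n^{x_n}$ is trivial depends only on which sums of consecutive exponents are small, and on the values of those sums. We obtain this by applying one elementary fact twice: in a tree, the product of edge labels along a closed walk is trivial.

## 1 Introduction

Dehn's word problem asks whether a word over the generators of a group represents the identity. For free groups it can be solved in logarithmic space [7], but it becomes $\mathsf P$-complete in rank at least two if the word is compressed by a straight-line program [8]. Lohrey and Weiß [11] studied a weaker form of compression. In the *power word problem* the input is a product $p_1^{x_1}\cdots p_n^{x_n}$, where the $p_i$ are words and the $x_i$ are integers written in binary. Their main theorem says that, for free groups, this problem is no harder than the ordinary word problem under $\mathsf{AC}^0$-Turing reductions.

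Their algorithm normalizes the words $p_i$, replaces the exponents by polynomially bounded ones, and solves the resulting ordinary word problem. The difficulty is to show that the replacement preserves the answer. For this they introduce a rewriting system with five rule schemes over an infinite alphabet. Nine lemmas analyse this system: they bound the length of derivations, control how the exponents drift during a derivation, and show that rewriting commutes with shortening.

We keep the outline of the algorithm and replace this analysis by one direct argument in the Cayley tree (Proposition 5). The proof becomes simpler in three ways:

- No cancellation process is followed. There is no rewriting system and no induction over derivations.
- Only one implication is proved. The converse follows by exchanging the old and the new exponents.
- All exponents are shortened together, using a single sequence of prefix sums. In [11] there is a separate sequence for each period.

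**Related work.** The closest work is [11]. From it we take the normal form for the $p_i$ and the idea of shrinking the large gaps between prefix sums of exponents. Lemma 4 is a geometric variant of the cancellation lemma in [11], with a weaker bound that does not need the theorem of Fine and Wilf. Lohrey, Stober and Weiß [10] extended the rewriting method to graph products of groups without elements of order two. That reduced words can be computed in $\mathsf{AC}^0$ with a word problem oracle is due to Weiß [13]. We include proofs of all the ingredients we take from these papers.

Gurevich and Schupp [5] earlier treated binary exponents on single generators, in polynomial time. The solution sets of exponential equations have been described geometrically by Lohrey [9] for hyperbolic groups and by Bier and Bogopolski [3] for acylindrically hyperbolic groups. Axes in the Cayley tree are a standard tool for products of large powers; see the treatment of Baumslag's lemma [2] in [1]. The first of our two edge labellings is in the spirit of Brooks' counting quasimorphisms [4], and the second resembles the usual formula for a Dehn twist. We are not aware of an earlier proof that combines them in this way.

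## 2 Preliminaries

We write $[a,b]$ for the set of integers $z$ with $a\le z\le b$.

**Words.** The *cyclic shifts* of a word $p$ are the words $vu$ with $p=uv$. A non-empty word is *primitive* if it is not a proper power. A *period* of a bi-infinite word $f\colon\mathbb Z\to\Sigma$ is an integer $d$ with $f(k+d)=f(k)$ for all $k$. The periods of $f$ form a subgroup of $\mathbb Z$. Hence, for primitive $p$, the least positive period of $\cdots ppp\cdots$ is the length $|p|$.

**Free groups.** Let $F$ be the free group on a finite set $X$, and let $\Sigma=X\cup X^{-1}$. We assume $X\neq\emptyset$, since there is nothing to prove for the trivial group. A word over $\Sigma$ is *reduced* if it has no factor $aa^{-1}$ with $a\in\Sigma$. A word $p$ is *cyclically reduced* if $pp$ is reduced. The unique reduced word equal to $u$ in $F$ is denoted by $\operatorname{red}(u)$.

The *Cayley tree* $T$ has vertex set $F$, with an edge joining $g$ and $ga$ for all $g\in F$ and $a\in\Sigma$. A step from $g$ to $ga$ *reads* the letter $a$. A walk is determined by its starting vertex and the word it reads.

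A *labelling* of $T$ in a group $G$ assigns to every step $(u,v)$ an element $\lambda(u,v)\in G$, such that $\lambda(v,u)=\lambda(u,v)^{-1}$.

**Fact 1.** *For every labelling of $T$, the product of the labels along a walk depends only on its first and last vertex. In particular, the product along a closed walk is trivial.*

Indeed, deleting a step together with an immediately following reverse step does not change the product. In a tree, such deletions turn any walk into the unique path between its ends.

**The power word problem.** The word problem $\mathrm{WP}(F)$ asks whether a given word over $\Sigma$ equals $1$ in $F$. A *power word* is an expression $p_1^{x_1}\cdots p_n^{x_n}$ with *periods* $p_i\in\Sigma^*$ and binary encoded *exponents* $x_i\in\mathbb Z$. The problem $\mathrm{PowerWP}(F)$ asks whether a given power word equals $1$ in $F$.

**Complexity.** All circuit families are $\mathsf{DLOGTIME}$-uniform. The class $\mathsf{AC}^0(L)$ consists of the problems and functions that are $\mathsf{AC}^0$-Turing-reducible to $L$. These are computed by circuits of constant depth and polynomial size with unbounded fan-in Boolean gates and oracle gates for $L$. Taking majority for $L$ gives $\mathsf{TC}^0$.

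We use the standard facts that counting, as well as comparison, multiplication and iterated addition of binary integers, is in $\mathsf{TC}^0$ [6, 12]. By counting positions, one can also delete marked letters and concatenate lists of words in $\mathsf{TC}^0$. An oracle query of variable length is made with one gate for each possible length.

A word $w$ over $\{a,a^{-1}\}$ has a majority of letters $a$ if and only if $wa^{-k}=1$ for some $k\in[1,|w|]$. Moreover, $F$ embeds in the free group $F_2$ of rank two. Therefore
$$\mathsf{TC}^0\subseteq \mathsf{AC}^0(\mathrm{WP}(F))\subseteq \mathsf{AC}^0(\mathrm{WP}(F_2)).\tag{1}$$

## 3 Results

We prove the main theorem of [11], together with the refinement for reduced periods that is noted there.

**Theorem 2 (Lohrey and Weiß).** *Let $F$ be a finitely generated free group. Then $\mathrm{PowerWP}(F)$ is $\mathsf{AC}^0$-Turing-reducible to $\mathrm{WP}(F)$, and hence to $\mathrm{WP}(F_2)$. On inputs whose periods are reduced, there is a $\mathsf{TC}^0$-many-one reduction.*

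By [7], it follows that $\mathrm{PowerWP}(F)$ can be solved in logarithmic space.

## 4 Proof of Theorem 2

Section 4.1 normalizes the periods. Section 4.2, the core of the proof, gives a condition under which the exponents of a trivial power word may be changed. Section 4.3 finds small exponents that satisfy this condition.

### 4.1 Preprocessing

Order $\Sigma$ so that the letters of $X$ come first. As in [11], let $\Omega$ be the set of primitive, cyclically reduced words $p$ that are lexicographically least among the cyclic shifts of $p$ and $p^{-1}$. Note that $X\subseteq\Omega$.

**Lemma 3.** *Given a power word, one can compute in $\mathsf{AC}^0(\mathrm{WP}(F))$ a power word that represents the same element of $F$ and has all periods in $\Omega$. If the given periods are reduced, this can be done in $\mathsf{TC}^0$.*

*Proof.* We treat all powers $u^x$ of the input in parallel.

To compute $\operatorname{red}(u)$, consider the walk in $T$ that starts at $1$ and reads $u$. Querying the oracle on all factors of $u$ tells us which vertices of the walk coincide, and hence which steps use the same edge. An edge is used an odd number of times exactly if it lies on the path between the ends of the walk. These edges are first crossed in the order and direction of that path. So $\operatorname{red}(u)$ is obtained by keeping, for each edge used an odd number of times, the letter read at its first use.

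If $\operatorname{red}(u)$ is empty, we drop the power. Otherwise write $\operatorname{red}(u)=cz^kc^{-1}$ with $k\ge1$ and $z$ primitive and cyclically reduced. Let $p\in\Omega$ be the least word among the cyclic shifts of $z$ and $z^{-1}$. Then $z=\alpha\beta$ and $\beta\alpha=p^{\varepsilon}$ for some words $\alpha,\beta$ and some $\varepsilon=\pm1$. In $F$ we have
$$u^x=(c\alpha)\,p^{\varepsilon kx}\,(c\alpha)^{-1}.$$
We regard each letter of the two outer factors as a power $a^{\pm1}$ with period $a\in X\subseteq\Omega$.

The data $c,z,k,\alpha,p,\varepsilon$ are found by testing polynomially many candidates, each by comparing letters. So everything after the computation of $\operatorname{red}(u)$ is in $\mathsf{TC}^0$. ∎

### 4.2 Changing the exponents

Let $g\in F$ and $p\in\Omega$. The *axis* $A(g,p)$ is the bi-infinite walk through $\ldots,gp^{-1},g,gp,\ldots$ that reads $\cdots ppp\cdots$. It never backtracks, because $p$ is cyclically reduced. Thus it is a line in $T$ with a direction, which we call *forward*.

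**Lemma 4.** *Let $g,h\in F$ and $p,r\in\Omega$. Suppose that $A(g,p)$ and $A(h,r)$ have at least $|p||r|$ undirected edges in common. Then they are the same line with the same direction, $p=r$, and $gpg^{-1}=hrh^{-1}$.*

*Proof.* The intersection of two lines in a tree is connected, so here it contains a path with $|p||r|$ edges. Read both lines in the direction of this path. The two bi-infinite words have period $|p||r|$ and agree in $|p||r|$ consecutive positions. Hence they agree everywhere, and the lines coincide.

Comparing least periods gives $|p|=|r|$. So $r$ is a cyclic shift of $p$ if the directions agree, and of $p^{-1}$ if they do not. In both cases the minimality condition in the definition of $\Omega$ yields $p=r$.

If the directions were opposite, we would have $p=uv$ and $vu=p^{-1}=v^{-1}u^{-1}$ as words. Then $u=u^{-1}$ and $v=v^{-1}$. Since $F$ is torsion-free, $u$ and $v$ would both be empty, a contradiction.

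So the directions agree. Write $h=gp^ku$ with $k\in\mathbb Z$ and $p=uv$. Then $r=vu$, and $hrh^{-1}=gp^k(uv)p^{-k}g^{-1}=gpg^{-1}$. ∎

Now fix $p_1,\dots,p_n\in\Omega$ and put
$$N=|p_1|+\dots+|p_n|,\qquad K=nN,\qquad w(x)=p_1^{x_1}\cdots p_n^{x_n}\quad\text{for }x\in\mathbb Z^n.$$
For two vectors $x,y\in\mathbb Z^n$ we denote the prefix sums by $s_i=x_1+\dots+x_i$ and $t_i=y_1+\dots+y_i$, where $i\in[0,n]$.

**Proposition 5.** *Let $x,y\in\mathbb Z^n$ be such that, for all $i,j\in[0,n]$,*
$$|s_j-s_i|\le K\quad\Longrightarrow\quad t_j-t_i=s_j-s_i.\tag{2}$$
*If $w(x)=1$ in $F$, then $w(y)=1$ in $F$.*

*Proof.* Let $g_i=p_1^{x_1}\cdots p_i^{x_i}\in F$, so that $g_0=g_n=1$. For $i\in[1,n]$ put
$$A_i=A(g_{i-1},p_i),\qquad q_i=g_{i-1}\,p_i\,g_{i-1}^{-1}.$$
Let $W_i$ be the path from $g_{i-1}$ to $g_i$. It crosses $|x_i||p_i|$ distinct edges of $A_i$, forwards if $x_i>0$ and backwards if $x_i<0$. The concatenation $W_1\cdots W_n$ is a closed walk.

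Some of the lines $A_1,\dots,A_n$ may coincide. Call an edge of $A_i$ *shared* if it also lies on a line $A_j$ different from $A_i$, and *private* otherwise. Lemma 4 has two consequences:

- **(a)** $A_i$ has at most $\sum_j|p_i||p_j|=|p_i|N$ shared edges.
- **(b)** If a private edge lies on $A_i$ and on $A_j$, then these axes have the same direction, $p_i=p_j$, and $q_i=q_j$.

*First labelling, in $(\mathbb Q,+)$.* Label a step along a private edge of $A_i$ by $1/|p_i|$ if it goes forwards and by $-1/|p_i|$ if it goes backwards. Label all other steps by $0$. This is well defined by (b). Using Fact 1, let $H(v)$ be the sum of the labels along any walk from $1$ to $v$.

If all edges of $W_i$ were private, its labels would add up to $x_i$. Each shared edge causes an error of $1/|p_i|$, so (a) gives
$$|H(g_i)-H(g_{i-1})-x_i|\le N.$$
Summing these estimates, we see that $H(g_i)=H(g_j)$ implies $|s_j-s_i|\le nN=K$. By (2), this in turn implies $t_i-s_i=t_j-s_j$. We may therefore define $D\colon F\to\mathbb Z$ by
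$$D(v)=\begin{cases}t_i-s_i&\text{if }H(v)=H(g_i)\text{ for some }i\in[0,n],\\ 0&\text{otherwise.}\end{cases}$$
The two ends of a shared edge have the same value of $H$, and hence the same value of $D$.

*Second labelling, in $F$.* Label a step $(u,v)$ along an edge of $A_i$ by $q_i^{\,D(v)-D(u)}$, and label all other steps by $1$. The label does not depend on the choice of $i$: on a private edge this follows from (b), and on a shared edge the exponent is $0$.

Along $W_i$ all labels are powers of $q_i$, and the exponents telescope. Their product is
$$q_i^{\,D(g_i)-D(g_{i-1})}=q_i^{\,y_i-x_i}=g_{i-1}\,p_i^{y_i}\,p_i^{-x_i}g_{i-1}^{-1}=g_{i-1}\,p_i^{y_i}\,g_i^{-1}.$$
Fact 1, applied to the closed walk $W_1\cdots W_n$, now gives
$$1=\prod_{i=1}^n g_{i-1}\,p_i^{y_i}\,g_i^{-1}=g_0\,w(y)\,g_n^{-1}=w(y).\qquad ∎$$

### 4.3 Small exponents

Given $x\in\mathbb Z^n$, we replace each prefix sum $s_i$ by its rank in a set of polynomial size. Define
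$$Z=\bigcup_{j=0}^n\,[s_j,\,s_j+K],\qquad \rho_i=\bigl|\{z\in Z: z<s_i\}\bigr|,\qquad y_i=\rho_i-\rho_{i-1}.\tag{3}$$

**Lemma 6.** *The vector $y$ defined by (3) satisfies $|y_i|\le n(K+1)$ for all $i$. Moreover, $w(x)=1$ in $F$ if and only if $w(y)=1$ in $F$.*

*Proof.* Only the $n$ intervals with $j\ne i$ can contribute to $\rho_i$. So $0\le\rho_i\le n(K+1)$, which gives the bound.

Let $s_i\le s_j$. Then
$$t_j-t_i=\rho_j-\rho_i=\bigl|Z\cap[s_i,\,s_j-1]\bigr|.$$
Since $[s_i,s_i+K]\subseteq Z$, this number equals $s_j-s_i$ if $s_j-s_i\le K$, and it exceeds $K$ otherwise. Hence (2) holds both as stated and with $x$ and $y$ exchanged. Proposition 5 gives both implications. ∎

**Example 7.** Let $a<b$ and consider $(ab)^m\,b^{-1}a^{-1}(ab)^{1-m}$ with $m\ge 27$. Here $n=4$, $N=6$ and $K=24$. The prefix sums are $0,m,m-1,m-2,-1$, so $Z=[-1,24]\cup[m-2,m+24]$. The ranks are $1,28,27,26,0$, and the shortened word is $(ab)^{27}\,b^{-1}a^{-1}(ab)^{-26}$.

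*Proof of Theorem 2.* By Lemma 3, we may assume that the input is $w(x)$ with all periods in $\Omega$. The following steps are then in $\mathsf{TC}^0$:

1. Compute the prefix sums $s_j$ and list the $(n+1)(K+1)$ numbers $s_j+k$ with $j\in[0,n]$ and $k\in[0,K]$.
2. For each $i$, count the entries of the list that are smaller than $s_i$ and differ from all earlier entries. This gives $\rho_i$, and hence $y$.
3. Write out $w(y)$ as an ordinary word. By Lemma 6, its length is at most $nN(nN+1)$.

By Lemma 6 again, the input is trivial if and only if this word is trivial. One oracle query decides this, and (1) completes the Turing reduction. If the original periods are reduced, Lemma 3 needs no oracle, so we have a $\mathsf{TC}^0$-many-one reduction. ∎

## 5 Further Research

Apart from the final query, the word problem oracle is needed beyond $\mathsf{TC}^0$ only to reduce the periods. We do not know whether this can be avoided, which would give a $\mathsf{TC}^0$-many-one reduction on all inputs.

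Lohrey and Weiß [11] conjectured an analogue of Theorem 2 for hyperbolic groups. Proposition 5 rests on the small overlap of distinct axes and on Fact 1. Extending our argument to hyperbolic groups would require, above all, a substitute for Fact 1 in Cayley graphs that are not trees.
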